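\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{How Many Folds?\\ The Exact Regret of Cross-Validation for the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lasso is usually tuned by $K$-fold cross-validation, but existing theory
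does not say which $K$ is best. We determine the regret of the cross-validated
lasso relative to the best point on its path, as a function of $K$ from two
folds to leave-one-out. The model has $s$ strong signals among $p$ independent
sub-Gaussian predictors, and $p$ may far exceed the sample size $n$. Let
$L\sim2\log(p/s)$ and measure regret in units of $\sigma^2/n$. When $s\gg L$,
leave-one-out has regret of order $(sL^2)^{1/3}$, with a Chernoff limit. The
best number of folds is $(4\pi s^2L^3)^{1/5}$, and it gives the smaller order
$(sL^4)^{1/5}$. When $s$ is bounded, the difference appears at first order:
cross-validation matches the oracle if and only if $K\to\infty$ and
$K=o(\log p)$. Leave-one-out then selects order $\log^2p$ noise variables and
pays, on average in the limit, for exactly one additional signal. Thus too many
folds are statistically harmful, even for a convex procedure with independent
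predictors.

\medskip
\noindent{\it Key words and phrases:} Cube-root asymptotics; Leave-one-out;
Number of folds; Stein's unbiased risk estimate; Tuning parameter selection
\end{abstract}

\section{Introduction}

Given a response $Y\in\R^n$ and a design $\X\in\R^{n\times p}$, the lasso
(Tibshirani, 1996) is
\begin{equation}\label{eq:lasso}
\hat\beta_\lambda\in\argmin_\beta\ \frac1{2n}\|Y-\X\beta\|_2^2+\lambda\|\beta\|_1 .
\end{equation}
In most applications $\lambda$ is chosen by $K$-fold cross-validation and
\eqref{eq:lasso} is then solved on all of the data. The analyst must still
choose $K$, and the available advice conflicts.

Classical theory favors many folds. Leave-one-out has the least bias and is
asymptotically optimal for linear smoothers (Li, 1987). For stable procedures it
also tends to have the smallest variance (Burman, 1989; Arlot and Lerasle, 2016;
O'Connell and Speiser, 2026). Experiments often favor five or ten folds (Breiman
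and Spector, 1992; Kohavi, 1995). The usual explanation is the instability of
discontinuous procedures such as subset selection (Breiman, 1996). It does not
obviously apply to the lasso, whose fitted values are Lipschitz in $Y$.

Homrighausen and McDonald (2017) study the risk consistency of the
cross-validated lasso. They leave open both the behavior of leave-one-out and
the choice of $K$. In their simulations, larger $K$ selects more variables, and
$K=3$ or $10$ sometimes predicts slightly better than larger values.

In this paper we answer both questions for sparse regression with independent
predictors and strong signals. We obtain matching upper and lower bounds, limit
distributions, and an explicit optimal number of folds.

\subsection{Overview of results}

Our criterion is the \emph{regret}: the prediction risk of the cross-validated
fit minus the smallest prediction risk on the lasso path, in units of
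$\sigma^2/n$. With $s$ signals and $L\sim2\log(p/s)$, the excess risk of the
oracle is about $sL$ in these units.

With few folds, the regret is about $sL/(K-1)$. Once $K$ is at least of order
$L$, its exact order is
\begin{equation}\label{eq:overview}
\frac{sL^2}{K^2}+\min\Big\{\sqrt{KL},\ \ L+(sL^2)^{1/3}\Big\}.
\end{equation}
The first term is the familiar cost of training on fewer observations. The
second is the cost of noise in the selected penalty, and it \emph{increases}
with $K$. There are three main consequences.
\begin{enumerate}
\item For bounded $s$, the ratio of the cross-validated excess risk to that of
the oracle tends to one if and only if $K\to\infty$ and $K=o(\log p)$.
\item For $s\gg L$, the best choice is $K_*=(4\pi s^2L^3)^{1/5}$. The regret of
leave-one-out is larger by a factor of order $(s/L)^{2/15}$, which can be a
power of $n$.
\item If the selected penalty is multiplied by $\sqrt{1-1/K}$ before refitting,
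the first term of \eqref{eq:overview} disappears. Any fixed $K$ then has bounded
regret, and leave-one-out has the largest order of regret among all $K$.
\end{enumerate}

\subsection{Earlier work on tuning and outline of the paper}

Chatterjee and Jafarov (2015) bound the prediction error of a two-fold variant
of the cross-validated lasso. For fixed $K$, Chetverikov, Liao and Chernozhukov
(2021) obtain the sparse rate up to a logarithmic factor, and Choudhury and Das
(2025) treat fixed $p$. When $p$ is proportional to $n$, Miolane and Montanari
(2021) show near-optimality for large fixed $K$. In the same regime, Zhu and
Jiang (2026) compare the limiting $K$-fold penalty with the optimal one and show
that leave-one-out is consistent for the latter. Other recent work concerns the
criterion at a fixed penalty (Bellec, 2026; Pintelas, 2026). Several of these
papers cover designs or signals that we do not. However, they exhibit no cost of
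large $K$ for the selected estimator, and so they cannot identify a best $K$. To
our knowledge, neither \eqref{eq:overview} nor the limit laws below were known.

Related effects appear in other problems. Shao (1997) shows that leave-one-out
is inefficient for choosing among least squares models when a fixed
finite-dimensional model is correct. Arlot (2008) argues that the
overpenalization caused by few folds can help in finite samples. Maillard (2021)
approximates cross-validation criteria for density estimators by Brownian motion
with drift. Donoho and Johnstone (1995) observe that Stein's unbiased risk
estimate (SURE) is too noisy to tune soft thresholding for very sparse signals.

Our proof builds on the link between cross-validation and SURE (Efron, 2004). We
show that ordinary $K$-fold cross-validation is close to a Gaussian criterion.
That criterion is an instance of the antithetic scheme of Liu, Panigrahi and
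Soloff (2024), who interpret it as a smoothed SURE; see also Oliveira, Lei and
Tibshirani (2021). The gain from smoothing parallels the gain of Parzen's (1962)
mode estimator over that of Chernoff (1964).

Section~\ref{sec:notation} gives the setup, Section~\ref{sec:main} states the
results, and Section~\ref{sec:discussion} discusses their scope. All proofs are
in the Appendix.

\section{Notation and definitions}\label{sec:notation}

\subsection{Preliminaries}

We observe i.i.d.\ pairs $(Y_i,X_i)$ with $Y_i=X_i^\top\beta^*+\epsilon_i$. Let
$S$ be the support of $\beta^*$, and put $s=|S|$ and $q=p-s$. All of $p$, $s$,
$\beta^*$ and $K$ may depend on $n$. If a lasso problem has several solutions,
we take one with at most $n$ nonzero entries. The predictors will have identity
covariance, so the excess prediction risk and the regret are
\[
\cE(\lambda)=\|\hat\beta_\lambda-\beta^*\|_2^2,\qquad
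\cR(\lambda)=\frac n{\sigma^2}\Big\{\cE(\lambda)-\inf_{\lambda'\ge0}\cE(\lambda')\Big\}.
\]

Split the sample, independently of the data, into $K\ge2$ folds of equal size
$m=n/K$. Let $\hat\beta^{(v)}_\lambda$ solve \eqref{eq:lasso} without fold $v$,
with $n$ replaced by $n-m$. Define
\[
\CV(\lambda)=\frac1n\sum_{v=1}^K\ \sum_{i\in\text{fold }v}
\big(Y_i-X_i^\top\hat\beta^{(v)}_\lambda\big)^2,\qquad
\hat\lambda\in\argmin_{\lambda\in\Lambda}\CV(\lambda).
\]
Leave-one-out is the case $K=n$. We write $\Rightarrow$ for convergence in
distribution, and $A_n\asymp_PB_n$ if both $A_n/B_n$ and $B_n/A_n$ are bounded
in probability.

\subsection{The oracle threshold}

Let $\eta_a(z)=\sgn(z)(|z|-a)_+$ and $G\sim N(0,1)$. Define
\[
k(a)=q\,\P(|G|>a),\qquad r(a)=q\,\E\,\eta_a(G)^2,\qquad F(a)=sa^2+r(a).
\]
At the penalty $\sigma a/\sqrt n$, the number of selected noise variables is
roughly $k(a)$. Up to an additive constant, the risk is roughly $F(a)$. The
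function $F$ is strictly convex on $[0,\infty)$. Call its minimizer $a_*$, and
set
\begin{equation}\label{eq:defs}
L=a_*^2,\qquad \tau=\sqrt{\frac K{K-1}},\qquad \gamma=\frac L{K-1},\qquad
\omega=\min\Big\{\frac L{\sqrt\gamma},\ L+(sL^2)^{1/3}\Big\}.
\end{equation}
When $p/s\to\infty$, we have $L\sim2\log(p/s)$ and $k(a_*)\sim sL$
(Lemma~\ref{lem:curve}).

\subsection{Choosing the set $\Lambda$}\label{sec:Lambda}

Put $a_0=\inf\{a\ge0:k(a)\le n^{1/4}\}$, $\lambda_0=\sigma\tau a_0/\sqrt n$ and
$\lambda_1=4\sigma\sqrt{\log p/n}$. We call a closed nonrandom set
$\Lambda\subset[0,\infty)$ \emph{admissible} if
\begin{itemize}
\item it meets every subinterval of $[\lambda_0,\lambda_1]$ of length $\sigma/n$, and
\item it has at most $n^{O(1)}$ points below $\lambda_0$ when $K\le n^{1/5}$,
and none when $K>n^{1/5}$.
\end{itemize}
The interval $[\lambda_0,\infty)$ is always admissible. For $K\le n^{1/5}$, so
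is the grid $\{i/n^2:0\le i\le n^3\}$, which reaches down to zero and uses no
knowledge of $\sigma$ or $s$. The range $K\le n^{1/5}$ already contains every
regime in our theorems. For larger $K$, Proposition~\ref{prop:small} shows that
allowing smaller penalties could only increase the regret.

\section{Main results}\label{sec:main}

We assume the following throughout, for fixed $\sigma>0$ and $C_0<\infty$.
\begin{description}
\item[M1:] The entries of $\X$ are independent, with mean zero, variance one and
sub-Gaussian norm at most $C_0$. The errors are independent of $\X$, with mean
zero, variance $\sigma^2$ and sub-Gaussian norm at most $C_0\sigma$.
\item[M2:] $1\le s\le n^{1/7}$, $p/s\to\infty$ and $\log p\le n^{o(1)}$.
\item[M3:] $\min_{j\in S}|\beta^*_j|\ge8\sigma\sqrt{\log p/n}$.
\item[M4:] $\Lambda$ is admissible.
\end{description}
Condition M2 allows $p$ to grow faster than any power of $n$. Neither the design
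nor the errors need be Gaussian.

\subsection{Regret as a function of $K$}

\begin{theorem}\label{thm:regret}
The oracle satisfies
$\inf_\lambda\cE(\lambda)=(1+o_P(1))\,\sigma^2sL/n$. Moreover:
\begin{enumerate}
\item[(a)] If $K=o(L)$, then
$\cR(\hat\lambda)=(1+o_P(1))\,s\gamma+O_P(Le^{-\gamma/8})$.
\item[(b)] If $L=O(K)$, then $\cR(\hat\lambda)\asymp_Ps\gamma^2+\omega$.
\end{enumerate}
In particular, leave-one-out has $\cR(\hat\lambda)\asymp_PL+(sL^2)^{1/3}$.
\end{theorem}

\begin{corollary}\label{cor:efficiency}
The ratio $\cE(\hat\lambda)/\inf_\lambda\cE(\lambda)$ tends to one in
probability if and only if
\[
K\to\infty\qquad\text{and}\qquad\min\{K/L,\ 1/s\}\to0 .
\]
For fixed $K$ it tends to $K/(K-1)$.
\end{corollary}

\begin{remark}
If $s/L\to\infty$, the smallest order of regret is $(sL^4)^{1/5}$. It is attained
exactly when $K\asymp s^{2/5}L^{3/5}$. If $s/L\to0$, the choice
$K-1=\lfloor L/(8\log(L/s))\rfloor$ gives regret $O_P(s\log(L/s))=o_P(L)$. In
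both cases leave-one-out loses by a factor that tends to infinity.
\end{remark}

This conclusion does not depend on the lower end of $\Lambda$.

\begin{proposition}\label{prop:small}
If $K>n^{1/5}$, then with probability tending to one, every $\lambda<\lambda_0$
has $\cR(\lambda)\ge n^{1/5}>\cR(\hat\lambda)$.
\end{proposition}

\subsection{Limit laws and the best number of folds}

Let $B$ be a two-sided standard Brownian motion, let $N\sim N(0,1)$, and define
\[
U_0=\argmin_{u\ge0}\{u-B(u)\},\qquad U_C=\argmin_{u\in\R}\{u^2-B(u)\}.
\]
The variable $U_C$ has Chernoff's distribution. Parts (a) and (b) below include
leave-one-out.

\begin{theorem}\label{thm:limits}\leavevmode
\begin{enumerate}
\item[(a)] Let $\hat k$ be the number of $j\notin S$ selected by
$\hat\beta_{\hat\lambda}$. If $s/L\to0$ and $K/L\to\infty$, then
\[
\big(\cR(\hat\lambda)/L,\ \hat k/L^2\big)\Rightarrow(2U_0,\ U_0).
\]
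\item[(b)] If $s/L\to\infty$ and $K/(s^2L)^{1/3}\to\infty$, then
$\cR(\hat\lambda)/(16sL^2)^{1/3}\Rightarrow U_C^2$.
\item[(c)] Let $K_*=(4\pi s^2L^3)^{1/5}$. If $s/L\to\infty$ and
$K/K_*\to c\in(0,\infty)$, then
\[
\Big(\frac{16\pi^2}{sL^4}\Big)^{1/5}\cR(\hat\lambda)\Rightarrow
\Big(c^{1/4}N-\frac1{2c}\Big)^2 .
\]
The limit has mean $c^{1/2}+1/(4c^2)$, which is smallest at $c=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The path decomposition of Williams (1974) gives $\E U_0=1/2$. For fixed $s$, the
leave-one-out risk ratio therefore converges to $1+2U_0/s$, which has mean
$(s+1)/s$. This exceeds the limit $K/(K-1)$ for every fixed $K>s+1$. Also,
leave-one-out selects order $\log^2p$ noise variables, against order $\log p$ at
the threshold $a_*$. Both conclusions agree qualitatively with the simulations
of Homrighausen and McDonald (2017).
\end{remark}

\begin{remark}
For $s=10$ and $p=1000$, the definitions give $L\approx3.8$ and $K_*\approx9$.
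For $s=100$ and $p=10^4$, they give $K_*\approx23$. These are evaluations of an
asymptotic formula and carry no finite-sample guarantee.
\end{remark}

\subsection{Rescaling the selected penalty}

Cross-validation targets the best penalty for $n-m$ observations. In our model
this is asymptotically $\tau$ times the best penalty for $n$ observations.
Dividing by $\tau$ is the sparse limit of the adjustment proposed by Zhu and
Jiang (2026).

\begin{theorem}\label{thm:rescaled}
If $K=o(L)$, then $\cR(\hat\lambda/\tau)=O_P(1+Le^{-\gamma/8})$. In particular,
the regret is $O_P(1)$ for every fixed $K\ge2$. If $L=O(K)$, then
$\cR(\hat\lambda/\tau)\asymp_P\omega$.
\end{theorem}

\begin{proof}[Proof sketch of Theorems~\ref{thm:regret}--\ref{thm:rescaled}]\leavevmode
\begin{enumerate}
\item We couple the $K$ lasso fits to soft thresholding of Gaussian variables.
Near the optimum, this changes $n\CV/\sigma^2$ by a bounded amount, apart from a
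term free of $\lambda$.
\item At the penalty $\sigma\tau a/\sqrt n$, the Gaussian criterion has mean
exactly $\tau^2F(a)$. Its minimizer is thus shifted by the factor $\tau$, which
costs order $s\min(\gamma,\gamma^2)$.
\item For very large $K$ the criterion is SURE, which contains the number of
selected variables. This count jumps along the path and makes the criterion
fluctuate like Brownian motion.
\item For smaller $K$ the count is smoothed with bandwidth $(K-1)^{-1/2}$. The
covariance of the criterion is governed by the chance that a noise variable is
selected in \emph{two different} training sets. That chance grows with their
overlap, which explains why $\omega$ increases with $K$.
\item A functional central limit theorem gives the law of the minimizer. The
lower bounds follow because this law has no atoms.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}\label{sec:discussion}

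For the lasso, the number of folds acts as a bandwidth. Few folds give a smooth
but biased criterion, and many folds give a nearly unbiased but rough one. A
moderate $K$ can therefore be better than leave-one-out as well as cheaper.

The model is a restrictive one. For the negative results this matters little,
since they show that leave-one-out is suboptimal even in a favorable case. The
formula for $K_*$, however, relies on independent predictors and strong signals.
So does the rescaling in Theorem~\ref{thm:rescaled}: Zhu and Jiang (2026) show
that in denser problems even the direction of the correction can change.

Two questions remain open. One is how correlated predictors and weak signals
alter the constants. The other is whether the bound $s\le n^{1/7}$, which comes
from our coupling, can be removed. Extrapolating \eqref{eq:overview} to
$s\asymp p\asymp n$ suggests that $K\asymp n^{2/5}$ is optimal there, with
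unnormalized regret $n^{-4/5}$ against $n^{-2/3}$ for leave-one-out. We have not
proved this.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Arlot, S. (2008). V-fold cross-validation improved: V-fold penalization. arXiv:0802.0566.
\item Arlot, S. and Lerasle, M. (2016). Choice of $V$ for $V$-fold cross-validation in least-squares density estimation. \emph{J. Mach. Learn. Res.} 17.
\item Bellec, P. C. (2026). Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877.
\item Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.
\item Breiman, L. (1996). Heuristics of instability and stabilization in model selection. \emph{Ann. Statist.} 24.
\item Breiman, L. and Spector, P. (1992). Submodel selection and evaluation in regression: The $X$-random case. \emph{Internat. Statist. Rev.} 60.
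\item Burman, P. (1989). A comparative study of ordinary cross-validation, $v$-fold cross-validation and the repeated learning-testing methods. \emph{Biometrika} 76.
\item Chatterjee, S. and Jafarov, J. (2015). Prediction error of cross-validated lasso. arXiv:1502.06291.
\item Chernoff, H. (1964). Estimation of the mode. \emph{Ann. Inst. Statist. Math.} 16.
\item Chetverikov, D., Liao, Z. and Chernozhukov, V. (2021). On cross-validated Lasso in high dimensions. \emph{Ann. Statist.} 49.
\item Choudhury, M. and Das, D. (2025). Asymptotic theory of $K$-fold cross-validation in Lasso and the validity of bootstrap. arXiv:2507.12457.
\item Donoho, D. L. and Johnstone, I. M. (1995). Adapting to unknown smoothness via wavelet shrinkage. \emph{J. Amer. Statist. Assoc.} 90.
\item Efron, B. (2004). The estimation of prediction error: Covariance penalties and cross-validation. \emph{J. Amer. Statist. Assoc.} 99.
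\item Homrighausen, D. and McDonald, D. J. (2017). Risk consistency of cross-validation with lasso-type procedures. \emph{Statist. Sinica} 27. arXiv:1308.0810.
\item H\"usler, J. and Reiss, R.-D. (1989). Maxima of normal random vectors: Between independence and complete dependence. \emph{Statist. Probab. Lett.} 7.
\item Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18.
\item Kohavi, R. (1995). A study of cross-validation and bootstrap for accuracy estimation and model selection. \emph{Proc. IJCAI}.
\item Kumar, R., Lokshtanov, D., Vassilvitskii, S. and Vattani, A. (2013). Near-optimal bounds for cross-validation via loss stability. \emph{Proc. ICML}.
\item Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: Discrete index set. \emph{Ann. Statist.} 15.
\item Liu, S., Panigrahi, S. and Soloff, J. A. (2024). Cross-validation with antithetic Gaussian randomization. arXiv:2412.14423.
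\item Maillard, G. (2021). Local asymptotics of cross-validation in least-squares density estimation. Preprint.
\item Miolane, L. and Montanari, A. (2021). The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49.
\item O'Connell, N. S. and Speiser, J. L. (2026). A theory of cross-validation variance. arXiv:2611.14463.
\item Oliveira, N. L., Lei, J. and Tibshirani, R. J. (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.
\item Parzen, E. (1962). On estimation of a probability density function and mode. \emph{Ann. Math. Statist.} 33.
\item Pintelas, E. (2026). The variance of cross-validation in the proportional regime: Exact laws and critical learners. arXiv:2612.41595.
\item Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat. (Novosibirsk)} 3.
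\item Shao, J. (1997). An asymptotic theory for linear model selection. \emph{Statist. Sinica} 7.
\item Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. \emph{J. Roy. Statist. Soc. B} 58.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}. Cambridge University Press.
\item Williams, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} 28.
\item Zhu, L. and Jiang, J. (2026). A sharp boundary for cross-validated lasso penalties. arXiv:2612.48699.
\end{list}}

\appendix
\section{Appendix}

Section~\ref{sec:seq} defines the Gaussian criterion and
Section~\ref{sec:background} collects known tools. Section~\ref{sec:lemmas}
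analyzes the criterion and couples it to the lasso, and
Section~\ref{sec:proofs} proves the main results.

We take $\sigma=1$, let the folds be consecutive blocks, and assume that $n$ is
large. Constants $C$ and $c$ may depend on $C_0$, and on $\sup_n\gamma$ when
$\gamma$ is assumed bounded. An overline denotes an average over
$v=1,\dots,K$.

\subsection{Cross-validation and soft thresholding}\label{sec:seq}

For $\theta,z\in\R$ and $w\in\R^K$ with $\overline{w_v}=0$, define
\begin{equation}\label{eq:Psi}
\Psi_t(\theta,z,w)=\overline{d_v^2-2d_v\{z+(K-1)w_v\}},\qquad
d_v=\eta_t(\theta+z-w_v)-\theta .
\end{equation}
Since $-\overline{w_v\eta_t(z-w_v)}=\overline{w_v\{\eta_t(z)-\eta_t(z-w_v)\}}$,
we have
\begin{equation}\label{eq:SURE}
\Psi_t(0,z,w)=\overline{\eta_t(z-w_v)^2}-2z\,\overline{\eta_t(z-w_v)}
+2(K-1)\,\overline{w_v^2\int_0^1\one\{|z-uw_v|>t\}\,du}.
\end{equation}
The last term is a smoothed version of the term $2\cdot\one\{|z|>t\}$ in SURE.

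Let $\xi_{jv}$, for $j\le p$ and $v\le K$, be independent standard normal
variables. Put
\[
Z_j=\frac1{\sqrt K}\sum_v\xi_{jv},\qquad
W_{jv}=\frac{\sqrt K\xi_{jv}-Z_j}{K-1},\qquad
G_{jv}=\frac1{\sqrt{K-1}}\sum_{v'\ne v}\xi_{jv'} .
\]
Then $W_j=(W_{jv})_v$ is independent of $Z_j$, each $W_{jv}$ has variance
$1/(K-1)$, and $Z_j-W_{jv}=\tau G_{jv}$. For fixed $j$, the $G_{jv}$ are
standard normal with pairwise correlation $\rho=1-1/(K-1)$. Define
\[
f_j(a)=\tau^{-2}\Psi_{\tau a}(0,Z_j,W_j)
=\overline{\eta_a(G_{jv})^2}-2\sqrt{K-1}\;\overline{\eta_a(G_{jv})\xi_{jv}},
\qquad \Delta(a)=\sum_{j\notin S}\{f_j(a)-\E f_j(a)\}.
\]
Because $\xi_{jv}$ is independent of $G_{jv}$, we have
$sa^2+\sum_{j\notin S}f_j(a)=F(a)+\Delta(a)$. We set $\Delta(\infty)=0$ and drop
the index $j$ when it plays no role.

\subsection{Background Results}\label{sec:background}

\begin{lemma}[Sakhanenko, 1984]\label{lem:sakh}
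Let $\zeta_1,\dots,\zeta_n$ be independent and centered, with
$h\,\E|\zeta_i|^3e^{h|\zeta_i|}\le\E\zeta_i^2$ for some $h>0$. They can be
coupled with independent $\zeta_i'\sim N(0,\E\zeta_i^2)$ so that, for an
absolute constant $c>0$,
\[
\E\exp\Big\{ch\max_{l\le n}\Big|\sum_{i\le l}(\zeta_i-\zeta_i')\Big|\Big\}
\le1+h\Big(\sum_i\E\zeta_i^2\Big)^{1/2}.
\]
\end{lemma}

The next lemma is Theorem 2.14.1 of van der Vaart and Wellner (1996), applied to
a totally ordered class of functions. The subgraphs of such a class have VC
dimension at most one.

\begin{lemma}\label{lem:monotone}
Let $g_j$ be i.i.d.\ continuous nondecreasing random functions on an interval,
with $0\le g_j\le T_j$. For $\alpha\in\{2,4\}$,
\[
\E\sup_u\Big|\sum_j\{g_j(u)-\E g_j(u)\}\Big|^\alpha
\le C\,\E\Big(\sum_jT_j^2\Big)^{\alpha/2}.
\]
\end{lemma}

A continuous Gaussian process on an interval, with all increments nondegenerate,
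almost surely has at most one minimizer (Kim and Pollard, 1990, Lemma 2.6). We
combine this with the argmin theorem (van der Vaart and Wellner, 1996, Section
3.2.1). It states that if processes converge weakly, uniformly on compact sets,
to a continuous process with a unique minimizer, then tight approximate
minimizers converge to that minimizer.

Finally, Mills' ratio gives, uniformly in $0\le a<a'\le\infty$ and for fixed
$\alpha>0$,
\begin{equation}\label{eq:mills}
\begin{gathered}
-k'(a)\asymp(1+a)k(a),\qquad q\,\E(|G|-a)_+^\alpha\asymp k(a)(1+a)^{-\alpha},\\
k(a)-k(a')\asymp k(a)\min\{1,(1+a)(a'-a)\}.
\end{gathered}
\end{equation}
In particular, $\int_a^\infty(1+u)\sqrt{k(u)}\,du\le C\sqrt{k(a)}$ and
$\int_a^\infty\sqrt{r(u)}\,du\le C\sqrt{r(a)}$.

\subsection{Supporting Lemmas}\label{sec:lemmas}

Write $k_*=k(a_*)$, and define
\[
D(a)=F(a)-F(a_*),\qquad x(a)=a_*(a_*-a),\qquad I_y=\{a\ge0:D(a)\le y\}.
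\]
By convexity, $I_y$ is an interval containing $a_*$.

\begin{lemma}\label{lem:curve}
We have $L\sim2\log(p/s)$ and $k_*\sim F(a_*)\sim sL$. Moreover:
\begin{enumerate}
\item[(i)] Uniformly for $|x|\le L^{1/3}$, where $x=x(a)$, we have
$k(a)\sim k_*e^x$ and $D(a)\sim2s(e^x-1-x)$. If $y\le s$, then
$|x|\le C\sqrt{y/s}$ on $I_y$.
\item[(ii)] For all $a\ge0$, $D(a)\ge s(a-a_*)^2$ and
$k(a)/L+r(a)+s|a^2-L|\le C\{s+D(a)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F'(a)=2sa-2q\,\E(|G|-a)_+$ and $F''=2s+2k$. Since $q/s\to\infty$, the
equation $F'(a_*)=0$ forces $a_*\to\infty$ and $sa_*\sim k_*/a_*$. This gives the
first claims, and also $r(a_*)\le Cs$.

For (i), Mills' ratio gives $k(a)/k_*\sim\exp\{x-x^2/(2L)\}\sim e^x$. Hence
$d^2D/dx^2=2s/L+2s(1+o(1))e^x$. Integrate twice, and note that
$x^2/L=o(e^x-1-x)$ on this range. The bound on $I_y$ follows by convexity.

For (ii), the first bound follows from $F''\ge2s$. If $k(a)\ge4k_*$, then
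$k\ge k(a)/2$ on an interval $[a,a+c/a_*]\subset[a,a_*]$. So
$D(a)=\int_a^{a_*}(u-a)F''(u)\,du\ge ck(a)/L$, which proves the bound on $k$.
For the other terms use $D(a)=s(a^2-L)+r(a)-r(a_*)$. If $a\ge a_*$, then
$r(a)\le Cs$, and the identity bounds $s(a^2-L)$. If $a<a_*$, then
$D(a)\ge k_*(a_*-a)^2\ge sx^2/2$. Thus $s(L-a^2)\le2sx\le s+2D(a)$, and the
identity bounds $r(a)$.
\end{proof}

The next identity is a Gaussian form of the covariance formula of Kumar et al.\
(2013). It is also a $K$-fold analogue of the second-order Stein formula (Bellec
and Zhang, 2021).

\begin{lemma}\label{lem:cov}
For Lipschitz $f$, let $M_f=\sqrt{K-1}\;\overline{f(G_v)\xi_v}$. Then
$\E M_f=0$, and for Lipschitz $f$ and $g$,
\[
\E M_fM_g=\tau^{-2}\big\{\E f(G_1)g(G_1)+\E f'(G_1)g'(G_2)\big\}.
\]
\end{lemma}

\begin{proof}
Expand the product, whose prefactor is $(K-1)/K^2$. Each of the $K$ diagonal
terms has mean $\E f(G_1)g(G_1)$. Given $\xi_3,\dots,\xi_K$, the variable
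$f(G_1)\xi_2$ depends only on $\xi_2$, and $g(G_2)\xi_1$ depends only on $\xi_1$.
Gaussian integration by parts then shows that each of the $K(K-1)$ other terms
has mean $\E f'(G_1)g'(G_2)/(K-1)$.
\end{proof}

\begin{lemma}\label{lem:osc}
Suppose $\gamma=O(1)$. Let $0\le a\le2a_*$ and $a<a'\le\infty$, and put
\[
\kappa=k(a)-k(a'),\qquad \vartheta=\min\{1,\sqrt K(a'-a)\}.
\]
Let $T_j$ be the total variation of $f_j$ on $[a,a']$, and let $\Omega$ be the
oscillation of $\Delta$ there. Then
$q\,\E T_j^\alpha\le C\kappa\vartheta^{\alpha-1}$ for $\alpha\in\{2,4\}$, and
\[
\E\Omega^2\le C\kappa\vartheta,\qquad
\E\Omega^4\le C(\kappa^2\vartheta^2+\kappa\vartheta^3).
\]
\end{lemma}

\begin{proof}
Note that $1+a\le C\sqrt K$. Put $N=\sqrt{K-1}\,W_1$ and $Y_u=Z-uW_1$. By
\eqref{eq:SURE} and Jensen's inequality, it suffices to bound the $\alpha$th
moments of
\[
T'=(|G_1|+|Z|)\min\{(|G_1|-a)_+,\,a'-a\}\qquad\text{and}\qquad T''=N^2\ell,
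\]
where $\ell=\int_0^1\one\{\tau a<|Y_u|\le\tau a'\}\,du$.

Given $G_1$, the variable $Z$ is normal with mean $G_1/\tau$ and variance at most
one. So \eqref{eq:mills} gives
\[
q\,\E(T')^\alpha\le Ck(a)\min\{1,(1+a)(a'-a)\}^\alpha\le C\kappa\vartheta^{\alpha-1}.
\]

Next, $|N|\ell\le\min\{|N|,2\sqrt K(a'-a)\}\le(2+|N|)\vartheta$. Therefore
$(T'')^\alpha\le(2+|N|)^{2\alpha}\vartheta^{\alpha-1}\ell$. Given $Y_u$, the
variable $N$ is normal with variance at most one and mean at most
$|Y_u|/\sqrt{K-1}$ in absolute value. Given $\tau a<|Y_u|\le\tau a'$, the
$2\alpha$th moment of $Y_u$ is at most $C(1+a)^{2\alpha}\le CK^\alpha$. Hence
\[
\E(T'')^\alpha\le C\vartheta^{\alpha-1}\sup_{0\le u\le1}\P(\tau a<|Y_u|\le\tau a').
\]
The variance of $Y_u$ lies in $[1,\tau^2]$, so its density is at most $\tau$
times that of $\tau G$. The last probability is thus at most $\tau\kappa/q$.

Finally, $f_j-f_j(a)$ is a difference of two nondecreasing functions with values
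in $[0,T_j]$. Lemma~\ref{lem:monotone} gives the bounds on $\Omega$.
\end{proof}

We use the following form of peeling. If a process $\Xi$ and a number $\mu>0$
satisfy $\E\sup_{I_y}|\Xi|\le C\mu^{1/4}y^{3/4}$ for all $y\ge\mu$, then
\begin{equation}\label{eq:peel}
|\Xi(a)|\le O_P(1)\,\mu^{1/8}\{\mu+D(a)\}^{7/8}\qquad\text{uniformly in }a\ge0 .
\end{equation}
Indeed, summing over $y=2^i\mu$ bounds the expected supremum of the ratio by
$C\sum_i2^{-i/8}$.

\begin{lemma}\label{lem:peel}
The process $\Xi=\Delta-\Delta(a_*)$ satisfies \eqref{eq:peel} with $\mu=\omega$
if $\gamma=O(1)$, and with $\mu=\nu:=1+Le^{-\gamma/8}$ if $\gamma\ge1$.
\end{lemma}

\begin{proof}
\emph{The case $\gamma=O(1)$.} Here $\omega\ge cL$. Apply Lemma~\ref{lem:osc} to
$I_y$ with $y\ge\omega$. If $y\le s$, Lemma~\ref{lem:curve}(i) gives
$\kappa\le CL\sqrt{sy}$ and $\vartheta\le\min\{1,C\sqrt{y/(s\gamma)}\}$. Hence
\[
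\kappa\vartheta\le C\min\{L\sqrt{sy},\ Ly/\sqrt\gamma\}\le C\omega y,
\]
because $L\sqrt{sy}\le(sL^2)^{1/3}y$ whenever $y\ge(sL^2)^{1/3}$. If $y>s$,
Lemma~\ref{lem:curve}(ii) gives $\kappa\le CLy\le C\omega y$. In both cases
$\E\sup_{I_y}|\Xi|\le C\sqrt{\omega y}$, which suffices.

\emph{The case $\gamma\ge1$.} The process $\Delta$ is absolutely continuous.
Apply Lemma~\ref{lem:cov} to $f=g=(\eta_a-\eta_{a+h})/h$ and let $h\downarrow0$.
By Fatou's lemma, $\E\Delta'(a)^2\le C\{k(a)+q\,\varphi_\rho(a,a)\}$. Here
$\varphi_\rho$ is the density of $(G_1,G_2)$, and we used
$\varphi_\rho(a,-a)\le\varphi_\rho(a,a)$. With $\varphi$ the standard normal
density,
\[
\varphi_\rho(a,a)=\frac{\varphi(a)}{\sqrt{2\pi(1-\rho^2)}}
\exp\Big\{-\frac{a^2(1-\rho)}{2(1+\rho)}\Big\}
\le\sqrt K\,\varphi(a)\exp\Big\{-\frac{a^2}{4(K-1)}\Big\}.
\]
Since $K\le L+1$, it follows that
\[
\E\Delta'(a)^2\le
\begin{cases}
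Ca^2k(a)\,\nu/L,& a^2\ge L/2,\\
C(1+a)k(a)\sqrt L,& a^2<L/2 .
\end{cases}
\]
We integrate the square root of this bound over $I_y$. If $y\le s$, the
integrand is at most $C\sqrt{sL\nu}$ and the length is at most
$C\sqrt{y/(sL)}$, giving $C\sqrt{\nu y}$. If $y>s$, then $k\le CLy$ on $I_y$, so
the part with $a^2\ge L/2$ again contributes at most $C\sqrt{\nu y}$. The other
part contributes at most $CL^{3/4}\sqrt y$. It is empty unless
$CLy\ge k(\sqrt{L/2})\ge e^{L/4}k_*$, and in that case $L^{3/4}\le Cy^{1/4}$.
Thus $\E\sup_{I_y}|\Xi|\le C(\sqrt{\nu y}+y^{3/4})$, which suffices.
\end{proof}

We now return to the lasso. Put $t_1=4\sqrt{\log p}$,
$\theta=\sqrt n\,\beta^*$, and
\[
\cC(t)=n\,\CV(t/\sqrt n)-\|\epsilon\|_2^2,\qquad \cL(t)=n\,\cE(t/\sqrt n).
\]

\begin{lemma}\label{lem:reduction}
The data can be coupled with the $\xi_{jv}$ so that the following hold with
probability tending to one, for some $c_n=O_P(s)$ that does not depend on the
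penalty.
\begin{enumerate}
\item[(a)] For all $a\in[a_0,t_1/\tau]$,
\[
\big|\cC(\tau a)-c_n-\tau^2\{F(a)+\Delta(a)\}\big|\le C+n^{-0.06}D(a).
\]
\item[(b)] For all $a\in[a_0,t_1]$,
\[
\Big|\cL(a)-\sum_{j\in S}(Z_j-a\sgn\theta_j)^2-\sum_{j\notin S}\eta_a(Z_j)^2\Big|
\le C+n^{-0.06}D(a).
\]
Also, at $\lambda=a/\sqrt n$ the lasso selects $j\notin S$ if
$|Z_j|>a+n^{-1/5}$, and only if $|Z_j|>a-n^{-1/5}$.
\item[(c)] For all $t\ge t_1$, both $\cC(t)$ and $\cL(t)$ are at least $8s\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A\preceq B$ if, for each $\ve>0$, with probability tending to one,
$|A|\le n^\ve B$ simultaneously for all indices $j$, $v$ and $t$ under
consideration. For matrices, $\|\cdot\|_\infty$ is the largest absolute entry.

\emph{Step 1: fold statistics.} Let $\X_v$ and $\epsilon_v$ be the rows in fold
$v$, and define
\begin{align*}
V_v&=\frac{\sqrt n}m\X_v^\top\epsilon_v,& z&=\overline{V_v},& w_v&=\frac{V_v-z}{K-1},\\
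Q_v&=\frac1m\X_v^\top\X_v-I,& Q&=\overline{Q_v},& Q^{(v)}&=Q-\frac{Q_v-Q}{K-1}.
\end{align*}
Training set $v$ has Gram matrix $I+Q^{(v)}$ and scaled score $z-w_v$. We include
the full sample as $v=0$, with $w_0=0$ and $Q^{(0)}=Q$. Bernstein's inequality
and M2 give
\begin{equation}\label{eq:bern}
\|z\|_\infty\preceq1,\qquad\|V_v\|_\infty\preceq\sqrt K,\qquad
\|Q\|_\infty\preceq n^{-1/2},\qquad\|Q_v\|_\infty\preceq\sqrt{K/n}.
\end{equation}
Hence $\|w_v\|_\infty\preceq K^{-1/2}$ and
$\|Q^{(v)}-Q\|_\infty\preceq(nK)^{-1/2}$. The variables $V_{jv}/\sqrt K$ are
independent over $v$, with variance one and bounded sub-exponential norm.
Truncation and Hoeffding's inequality therefore give
\begin{equation}\label{eq:chi}
(K-1)\,\overline{w_{jv}^2}-1=\frac{\overline{V_{jv}^2}-z_j^2}{K-1}-1\preceq K^{-1/2}.
\end{equation}
The bounds on $z$ and $w$ also hold for $Z$ and $W$.

\emph{Step 2: coupling.} Condition on $\epsilon$ and apply Lemma~\ref{lem:sakh}
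to $(X_{ij}\epsilon_i)_i$, separately for each $j$, with
$h=c/\max_i|\epsilon_i|$. This gives independent standard normal $g_{ij}$,
independent of $\epsilon$, with
\[
\max_l\Big|\sum_{i\le l}(X_{ij}-g_{ij})\epsilon_i\Big|\preceq1 .
\]

If $K\le n^{1/3}$, set
$\xi_{jv}=\sum_{i\in\text{fold }v}g_{ij}\epsilon_i/\|\epsilon_v\|_2$, using a
fresh normal variable if the denominator vanishes. We have
$\|\epsilon_v\|_2-\sqrt m\preceq1$, so
$V_{jv}-\sqrt K\xi_{jv}\preceq K/\sqrt n$. Also, up to an error $\preceq1$,
$\sqrt n(z_j-Z_j)$ equals the conditionally Gaussian sum
$\sum_v(\|\epsilon_v\|_2-\sqrt m)\xi_{jv}$. Therefore
\begin{equation}\label{eq:couple}
z_j-Z_j\preceq\sqrt{K/n},\qquad w_{jv}-W_{jv}\preceq n^{-1/2}.
\end{equation}

If $K>n^{1/3}$, set $Z_j=\sum_ig_{ij}\epsilon_i/\|\epsilon\|_2$ and draw the
$W_j$ independently with their prescribed law. This determines the $\xi_{jv}$,
and $z_j-Z_j\preceq n^{-1/2}$.

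In both cases $z_j-Z_j\preceq n^{-1/3}$ and $w_{jv}-W_{jv}\preceq n^{-1/6}$. With
probability tending to one, $\max_j|Z_j|\le\sqrt{2\log p}$ and
$\max_{j,v}|W_{jv}|\le\sqrt{2\log(pK)/(K-1)}$. Consequently
\begin{equation}\label{eq:max}
\max_{j,v}|z_j-w_{jv}|\le3\sqrt{\log p}.
\end{equation}

We also need a count. Fix $\ve\in(0,1)$, and consider the $K+1$ samples
$(|Z_j|)_{j\notin S}$ and $(|G_{jv}|)_{j\notin S}$. With probability tending to
one, each sample has at most
\begin{equation}\label{eq:count}
C_\ve\big[1+n^\ve\{k(a)-k(a')\}\big]
\end{equation}
points in every interval $(a,a']$ with $k(a)\le n$. To see this, cut the range
into at most $n^{1+\ve}+1$ cells, all but one with expected count $n^{-\ve}$ and
the last with no more. A cell contains $4/\ve$ or more points with probability at
most $n^{-4}$. Now take a union bound.

\emph{Step 3: the lasso fits.} Let $t=\tau a$ with $a\ge a_0$. Define
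\[
A=S\cup\Big\{j:\max_{0\le v\le K}|z_j-w_{jv}|>t-n^{-1/5}(1+t)\Big\},\qquad
H=|A|+\sum_{j\in S}\min(|\theta_j|,t).
\]
If $t\ge t_1$, then $A=S$ by \eqref{eq:max}. If $t\le t_1$, then
$|A|\preceq M:=s+k(a)\le2n^{1/4}$. Indeed, when $K\le n^\ve$ we apply
\eqref{eq:count} to each fold. When $K>n^\ve$, we have
$w_{jv}\preceq n^{-\ve/2}$ and apply \eqref{eq:count} to $Z$. In either case the
threshold moves by a negative power of $n$, which changes $k$ by a bounded
factor.

Restrict each lasso problem to the coordinates in $A$. Since
$|A|\,\|Q^{(v)}\|_\infty\preceq n^{-1/4}$, the restricted problem is strictly
convex. Write its solution as $\beta^*+h_v/\sqrt n$. On $A$, the optimality
conditions are
\begin{equation}\label{eq:fixed}
h_v=\eta_t(\theta+z-w_v+e_v)-\theta,\qquad e_v=-Q^{(v)}h_v .
\end{equation}
For any $y$, the quantity $|\eta_t(\theta_j+y)-\theta_j|$ is within $|y|$ of
$\min(|\theta_j|,t)$. Summing over $A$ and absorbing the term in $e_v$ gives
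\[
\|h_v\|_1\preceq H,\qquad\|e_v\|_\infty\preceq Hn^{-1/2}\preceq n^{-1/4}(1+t).
\]
Thus $|z_j-w_{jv}+e_{jv}|<t$ for $j\notin A$. The restricted solution is
therefore the unique unrestricted solution, and \eqref{eq:fixed} holds in every
coordinate.

Write $e=e_0$. Comparing \eqref{eq:fixed} for $v$ and $0$ gives
\begin{align*}
\|h_v-h_0\|_1&\le|A|\big(\|w_v\|_\infty+\|e_v-e\|_\infty\big),\\
\|e_v-e\|_\infty&\preceq H(nK)^{-1/2}+n^{-1/2}\|h_v-h_0\|_1 .
\end{align*}
Hence $\|h_v-h_0\|_1\preceq HK^{-1/2}$ and
$\|e_v-e\|_\infty\preceq H(nK)^{-1/2}$. These factors of $K^{-1/2}$ will cancel
the factors of $\sqrt K$ in \eqref{eq:bern}.

Expanding the squares in the definition of $\CV$,
\[
\cC(t)=\overline{\|h_v\|_2^2-2h_v^\top V_v}+\overline{h_v^\top Q_vh_v}.
\]
The last term equals $h_0^\top Qh_0+\overline{(h_v-h_0)^\top Q_v(h_v+h_0)}$, and
so it is $\preceq H^2n^{-1/2}$. In the first term, replace $e_v$ by $e$ in
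\eqref{eq:fixed}, and replace $V_v=z+(K-1)w_v$ by $V_v+e$. Each replacement costs
$\preceq H^2n^{-1/2}$. With $w_j=(w_{jv})_{v\ge1}$, we obtain
\begin{equation}\label{eq:sep}
\cC(t)-\sum_{j=1}^p\Psi_t(\theta_j,z_j+e_j,w_j)\preceq H^2n^{-1/2}.
\end{equation}

\emph{Step 4: proof of (c).} Let $t\ge t_1$ and
$\Theta=\sum_{j\in S}\min(\theta_j^2,t^2)\ge16s\log p$. Then $H^2\le4s\Theta$, so
the error in \eqref{eq:sep} is $o(\Theta)$. Uniformly in $t$,
\[
\sum_{j\in S}\big(z_j^2+e_j^2+\overline{w_{jv}^2}\big)=O_P(s)+o_P(\Theta)=o_P(\Theta).
\]
In \eqref{eq:Psi}, $d_v$ is a nonincreasing function of $w_v$, so
$\overline{d_vw_v}\le0$. Thus
$\Psi_t(\theta,z,w)\ge\overline{d_v^2}-2z\,\overline{d_v}$, where $|d_v|$ is
within $|z|+|w_v|$ of $\min(|\theta|,t)$. By the Cauchy--Schwarz inequality,
$\cC(t)\ge(1-o_P(1))\Theta$. The same bound holds for $\cL(t)=\|h_0\|_2^2$.

\emph{Step 5: proof of (a).} Now $t\le t_1$, so $H\preceq M$. For $j\in S$,
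condition M3 and \eqref{eq:max} give $d_v=z_j+e_j-w_{jv}-t\sgn\theta_j$. Hence
\[
\Psi_t(\theta_j,z_j+e_j,w_j)=t^2-(z_j+e_j)^2+(2K-1)\,\overline{w_{jv}^2}.
\]
Up to an error $\preceq M^2n^{-1/2}$, these terms sum to $st^2+c_n$. Here
$c_n=\sum_{j\in S}\{(2K-1)\overline{w_{jv}^2}-z_j^2\}$, and $\E|c_n|\le4s$.

For $j\notin S$ we compare $\Psi_t(0,z_j+e_j,w_j)$ with $\Psi_t(0,Z_j,W_j)$. By
the count in Step 3, both vanish outside a set of $\preceq M$ indices.

If $K\le n^{1/3}$, then \eqref{eq:Psi} and \eqref{eq:couple} bound each
difference by
\[
\preceq\sqrt K\big(\sqrt{K/n}+Mn^{-1/2}\big)+Kn^{-1/2}\preceq n^{-1/6}+Mn^{-1/3}.
\]

If $K>n^{1/3}$, use \eqref{eq:SURE}. All the arguments $z_j+e_j-uw_{jv}$ and
$Z_j-uW_{jv}$ lie within $\zeta=n^{-1/6+\ve}$ of $Z_j$. The first two terms of
\eqref{eq:SURE} therefore differ by $\preceq\zeta$. By \eqref{eq:chi}, so do the
third terms, unless $\big||Z_j|-t\big|\le\zeta$. In that case both third terms
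lie in $[0,4]$. By \eqref{eq:count}, there are at most
$C_\ve(1+n^{2\ve}\zeta M)$ such indices.

Take $\ve=10^{-3}$. In both cases the total error is at most
\[
C+n^{4\ve}\big(Mn^{-1/6}+M^2n^{-1/3}\big)\le C\big(1+n^{-0.32}M^2\big).
\]
By Lemma~\ref{lem:curve}(ii), $M\le CL\{s+D(a)\}$. If $D(a)\le s$, then
$M^2\le n^{0.32}$ by M2. Otherwise $M^2\le Cn^{1/4}LD(a)$. This proves (a).

\emph{Step 6: proof of (b).} Repeat Step 3 for $v=0$ alone, with $t=a$. Then
\eqref{eq:fixed} holds, and
$z_j+e_j-Z_j\preceq n^{-1/3}+Mn^{-1/2}\preceq n^{-1/4}$. This gives the claim
about selection. Replacing $z+e$ by $Z$ in $\|h_0\|_2^2$ costs
$\preceq M(n^{-1/3}+Mn^{-1/2})$, which is bounded as in Step 5.
\end{proof}

Finally, small penalties overfit. We keep the notation $h_v$ for $\sqrt n$ times
the error of the lasso at $\lambda=t/\sqrt n$ on training set $v$.

\begin{lemma}\label{lem:small}
Suppose $a_0>0$. With probability tending to one, $\|h_0\|_2^2\ge n^{0.24}$ for
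all $t\le a_0+n^{-1/10}$, and $\|h_v\|_2^2\ge n^{0.24}$ for all $v\ge1$ and
$t\le\tau a_0$.
\end{lemma}

\begin{proof}
Take $\ve=10^{-3}$, so that $k(a_0+n^{-\ve})\sim n^{1/4}$. By Chernoff's bound,
each of the $K+1$ samples in \eqref{eq:count} has at least $n^{1/4}/2$ points
above $a_0+n^{-\ve}$. For each $v$, the coupling thus gives a set $J$ of
$\lceil n^{1/4}/2\rceil$ indices with $|z_j-w_{jv}|\ge t+n^{-\ve}/2$.

Let $\hat\Sigma_v=I+Q^{(v)}$. Optimality requires
$\|z-w_v-\hat\Sigma_vh_v\|_\infty\le t$, so
$\|(\hat\Sigma_vh_v)_J\|_2^2\ge n^{1/4-2\ve}/8$. The union of $J$ and the support
of $h_v$ has at most $2n$ elements.

A fixed submatrix of $\X$ with at most $2n$ columns has operator norm at most
$C\sqrt n+y$ with probability at least $1-2e^{-cy^2}$ (Vershynin, 2012, Theorem
5.39). Also, $\hat\Sigma_v\le2\hat\Sigma_0$ in the semidefinite order. By a union
bound, every principal submatrix of every $\hat\Sigma_v$ of order at most $2n$
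has norm at most $C\log p$. Hence $\|h_v\|_2^2\ge cn^{1/4-2\ve}/\log^2p$.
\end{proof}

\subsection{Proof of Main Results}\label{sec:proofs}

We prove Theorems~\ref{thm:regret}--\ref{thm:rescaled} together. Write
$\hat a=\sqrt n\,\hat\lambda/\tau$. The usual refit has threshold $\tau\hat a$,
and the rescaled refit has threshold $\hat a$.

\paragraph{Regret in terms of $D$.}
The approximation to $\cL(a)$ in Lemma~\ref{lem:reduction}(b) equals
$F(a)+\sum_{j\in S}Z_j^2+\Delta_0(a)$, where
\[
\Delta_0(a)=-2a\sum_{j\in S}Z_j\sgn\theta_j+\Big\{\sum_{j\notin S}\eta_a(Z_j)^2-r(a)\Big\}.
\]
The derivatives of the two parts have variances $4s$ and at most $4r(a)$. By
Lemma~\ref{lem:curve}(ii), $I_y$ has length at most $2\sqrt{y/s}$, and
$r\le C(s+y)$ on it. When $y>s$ we also use
$\int_a^\infty\sqrt r\le C\sqrt{r(a)}$. Together these give
$\E\sup_{I_y}|\Delta_0-\Delta_0(a_*)|\le C\sqrt y$, so \eqref{eq:peel} applies
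with $\mu=1$.

It follows that $\inf_{[a_0,t_1]}\cL=\cL(a_*)+O_P(1)$. By Chebyshev's inequality,
$\cL(a_*)=(1+o_P(1))sL$. Lemmas~\ref{lem:reduction}(c) and \ref{lem:small} show
that $\cL$ is larger than this outside $[a_0,t_1]$. This proves the claim about
the oracle. It also gives, uniformly for $a\in[a_0,t_1]$,
\begin{equation}\label{eq:RD}
\cR(a/\sqrt n)=(1+o(1))D(a)+O_P(1)\{1+D(a)\}^{7/8}.
\end{equation}

\paragraph{Locating $\hat a$.}
By M4, the set $\sqrt n\,\Lambda/\tau$ contains a point $a^\circ$ within
$n^{-1/2}$ of $a_*$. Then $D(a^\circ)\le1$, and
$\E\Delta(a^\circ)^2\le CsL$ by Lemma~\ref{lem:cov}. Hence
\[
\cC(\tau a^\circ)=(1+o_P(1))\tau^2sL\le(4+o_P(1))\,s\log p ,
\]
and Lemma~\ref{lem:reduction}(c) rules out $\hat a\ge t_1/\tau$.

Next consider $\lambda\in\Lambda$ below $\lambda_0$, so that $K\le n^{1/5}$. Given
training set $v$, put $b=h_v/\sqrt n$. The variables
$(X_i^\top b)^2-2\epsilon_iX_i^\top b$ in fold $v$ are independent, with mean
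$\|b\|_2^2$ and sub-exponential norm at most $C(\|b\|_2^2+\|b\|_2)$. By
Bernstein's inequality, their average falls below $\|b\|_2^2/2$ with probability
at most $2\exp\{-cm\min(\|b\|_2^2,1)\}$. When $\|h_v\|_2^2\ge n^{0.24}$, this is
at most $2\exp(-cn^{0.04})$. Lemma~\ref{lem:small} and a union bound give
$\cC\ge n^{0.24}/2>\cC(\tau a^\circ)$ at all such penalties.

Thus, with probability tending to one, the minimum is attained and
$\hat a\in[a_0,t_1/\tau]$. Comparing $\hat a$ with $a^\circ$ in
Lemma~\ref{lem:reduction}(a) gives
\[
(1-n^{-0.06})D(\hat a)\le C+|\Delta(\hat a)-\Delta(a_*)|+|\Delta(a^\circ)-\Delta(a_*)| .
\]
By Lemma~\ref{lem:peel},
\begin{equation}\label{eq:rate}
D(\hat a)=O_P(\omega)\ \text{ if }\gamma=O(1),\qquad
D(\hat a)=O_P(\nu)\ \text{ if }\gamma\ge1 .
\end{equation}

\paragraph{Few folds.}
Let $K=o(L)$, so that $\gamma\to\infty$. Equations \eqref{eq:RD} and
\eqref{eq:rate} give the first part of Theorem~\ref{thm:rescaled}. Since
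$(\tau^2-1)L=\gamma$, Lemma~\ref{lem:curve}(ii) gives
\[
D(\tau a)-D(a)=s(\tau^2-1)a^2+r(\tau a)-r(a)=s\gamma+O\{s+D(a)\}.
\]
So $D(\tau\hat a)=s\gamma+O_P(s+\nu)$. With \eqref{eq:RD}, this proves
Theorem~\ref{thm:regret}(a).

\paragraph{Many folds: covariances.}
From now on $\gamma=O(1)$, so $K\to\infty$ and $\tau\to1$. To prove a statement
involving $\asymp_P$, it suffices to prove it along a further subsequence of any
subsequence. We may thus assume that $\gamma\to\gamma_0<\infty$ and
$s/L\to\varsigma\in[0,\infty]$. Note that
\begin{equation}\label{eq:shift}
x(\tau\hat a)=\tau x(\hat a)-(\tau-1)L=\tau x(\hat a)-(1+o(1))\gamma/2 .
\end{equation}

For $I=(a,a']$ with $a\sim a_*$, write $\Delta(I)=\Delta(a)-\Delta(a')$, and let
$\kappa$ and $\vartheta$ be as in Lemma~\ref{lem:osc}. By \eqref{eq:mills},
\[
q\,\E\{\eta_a(G)-\eta_{a'}(G)\}^2+q\,\E\{\eta_a(G)^2-\eta_{a'}(G)^2\}^2
\le C\kappa\vartheta/L .
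\]
Also, $\E\Delta(I)^2\le C\kappa\vartheta$. For two such intervals,
Lemma~\ref{lem:cov} therefore yields
\begin{equation}\label{eq:cov}
\Cov\{\Delta(I),\Delta(I')\}=4\tau^{-2}q\,\P(|G_1|\in I,\ |G_2|\in I')
+o\big(\sqrt{\kappa\vartheta\kappa'\vartheta'}\big).
\end{equation}
Opposite signs of $G_1$ and $G_2$ contribute a vanishing fraction of this
probability, because
$\varphi_\rho(g,-g')/\varphi_\rho(g,g')=\exp\{-2\rho gg'/(1-\rho^2)\}$. Given
$G_1=g$, we have $G_2\sim N(\rho g,1-\rho^2)$. So, uniformly for
$|x(g)|\le L^{1/3}$,
\begin{equation}\label{eq:HR}
x(G_2)-x(g)\ \text{ is normal with mean }(1+o(1))\gamma
\text{ and variance }(1+o(1))2\gamma .
\end{equation}
This is the regime studied by H\"usler and Reiss (1989).

\paragraph{Many folds, $\varsigma<\infty$.}
Here $s\gamma^2+\omega\asymp\omega\asymp L$. Parametrize by $u=k(a)/L^2$, and put
$B_n(u)=-\Delta(a)/(2L)$. For $u$ in a compact subset of $(0,\infty)$, we have
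$|x|\le\log L+O(1)$. Lemma~\ref{lem:curve}(i) then gives, locally uniformly,
\[
\frac{D(a)}{2L}\to d(u):=u-\varsigma-\varsigma\log(u/\varsigma),
\]
where $d(u)=u$ if $\varsigma=0$. The variable $k(|G_1|)/q$ is uniform on $[0,1]$.
By \eqref{eq:cov}, \eqref{eq:HR} and dominated convergence,
\[
\Cov\{B_n(u),B_n(u')\}\to\Gamma(u,u'):=
\int_0^u\P\big(ye^{\gamma_0+\sqrt{2\gamma_0}N}\le u'\big)\,dy .
\]

An interval of length $l$ in $u$ has $\kappa=L^2l$. By Lemma~\ref{lem:osc},
$q\,\E T_j^4/L^4\to0$, which is Lyapunov's condition. The same lemma bounds the
fourth moment of the oscillation of $B_n$ on the interval by $Cl^2+o(1)$. Summing
over a partition into such intervals gives asymptotic equicontinuity.

Hence $B_n$ converges weakly, uniformly on bounded intervals, to a continuous
centered Gaussian process $\mathbb B$ with covariance $\Gamma$. Its increments
are nondegenerate, $\mathbb B(0)=0$, and $\E\sup_{[0,y]}\mathbb B^2\le Cy$. In
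particular, $d-\mathbb B$ tends to infinity as $u\to\infty$.

By \eqref{eq:rate} and Lemma~\ref{lem:curve}(ii), $\hat u=k(\hat a)/L^2=O_P(1)$.
We claim that $1/\hat u=O_P(1)$ as well. If $\varsigma>0$, this follows from
\eqref{eq:rate}, since $d(0+)=\infty$ and $D$ is convex.

Let $\varsigma=0$. The variables $\mathbb B(u)/\sqrt u$ have a common positive
variance. Since $0\le\Gamma(u,u')\le\min(u,u')$, they become uncorrelated as
$u/u'\to0$. Using $i$ widely separated points near zero, we find that
$\P\{\mathbb B(u)\le u\text{ for all }u\}\le2^{-i}$ for every $i$. So
$\inf(d-\mathbb B)<0$ almost surely. On $\{u\le\ve\}$, in contrast,
$D/(2L)-B_n\ge-\sup_{[0,\ve]}|B_n|$, and this supremum has second moment at most
$C\ve$. The claim follows from Lemma~\ref{lem:reduction}(a).

The same facts show that $d-\mathbb B$ has a minimizer $U\in(0,\infty)$, and it
is unique. On compact sets, the error in Lemma~\ref{lem:reduction}(a) is $o(L)$
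and the mesh of $\Lambda$ tends to zero in the variable $u$. The argmin theorem
gives $\hat u\Rightarrow U$. By \eqref{eq:RD} and \eqref{eq:shift},
\begin{equation}\label{eq:limit1}
\frac{\cR(\hat\lambda)}{2L}\Rightarrow d\big(Ue^{-\gamma_0/2}\big),\qquad
\frac{\cR(\hat\lambda/\tau)}{2L}\Rightarrow d(U).
\end{equation}

The law of $U$ has no atoms. If $\gamma_0=0$, then $\mathbb B$ is Brownian
motion, and the law of the iterated logarithm shows that a fixed point is almost
surely not a minimizer. If $\gamma_0>0$, then $\Gamma$ has a continuous positive
mixed derivative. So $d-\mathbb B$ has a nondegenerate Gaussian mean-square
derivative at each fixed $u_0>0$. That derivative vanishes almost surely on
$\{U=u_0\}$, so this event is null.

Since $d$ has at most one zero, both limits in \eqref{eq:limit1} are almost
surely positive and finite. This proves Theorem~\ref{thm:regret}(b) and the last
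part of Theorem~\ref{thm:rescaled} when $\varsigma<\infty$.

In Theorem~\ref{thm:limits}(a), $\varsigma=\gamma_0=0$. So $U$ has the law of
$U_0$, and $\cR(\hat\lambda)/L=2\hat u+o_P(1)$. By Chebyshev's inequality and
monotonicity, $L^{-2}\#\{j\notin S:|Z_j|>a\}-u\to0$ in probability, uniformly for
bounded $u$. Lemma~\ref{lem:reduction}(b) and \eqref{eq:shift} now give
$\hat k/L^2=\hat u+o_P(1)$, which proves Theorem~\ref{thm:limits}(a).

\paragraph{Many folds, $\varsigma=\infty$.}
Put
\[
\delta=\min\{(L/s)^{1/3},\ (L/s)^{1/2}\gamma^{-1/4}\},\qquad b_n=\sqrt\gamma/\delta .
\]
Then $\delta\to0$, $s\delta^2\sim\omega\to\infty$, and
$L/(s\delta^3)=\max(1,b_n)$. Passing to a subsequence, assume that $b_n\to b$ and
$\gamma/(2\delta)\to c_1$, with both limits in $[0,\infty]$.

Now parametrize by $u=x(a)/\delta$, and put
$B_n(u)=-\{\Delta(a)-\Delta(a_*)\}/(2s\delta^2)$. By Lemma~\ref{lem:curve}(i),
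$D(a)/(s\delta^2)\to u^2$ locally uniformly. By \eqref{eq:rate},
$\hat u=x(\hat a)/\delta=O_P(1)$.

Within a fixed compact set, an interval of length $l$ in $u$ has
$\kappa\sim sL\delta l$ and $\vartheta\le\min(1,Cl/b_n)$. Therefore
$\kappa\vartheta/(s\delta^2)^2\le Cl$ and
$\kappa\vartheta^3/(s\delta^2)^4\to0$. As before, Lemma~\ref{lem:osc} gives
Lyapunov's condition and asymptotic equicontinuity.

By \eqref{eq:cov} and \eqref{eq:HR}, the covariance of the increments of $B_n$
over intervals $I$ and $I'$ in $u$ is
\[
(1+o(1))\max(1,b_n)\int_I
\P\big\{u+(1+o(1))\gamma/\delta+(1+o(1))\sqrt2\,b_nN\in I'\big\}\,du+o(1).
\]
If $b<\infty$, then $\gamma/\delta=b_n^2\delta\to0$. The limit is thus
\[
\begin{cases}
\max(1,b)\int_I\P(u+\sqrt2\,bN\in I')\,du,& b<\infty,\\[2pt]
|I|\,|I'|\,e^{-\gamma_0/4}/\sqrt{4\pi},& b=\infty .
\end{cases}
\]
So $B_n$ converges weakly to a process $\mathbb B$ of one of three types:
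\begin{itemize}
\item a two-sided Brownian motion, if $b=0$;
\item a multiple of a Brownian motion smoothed by a Gaussian kernel, if $0<b<\infty$;
\item the random line $u\mapsto e^{-\gamma_0/8}(4\pi)^{-1/4}Nu$, if $b=\infty$.
\end{itemize}
In each case $u^2-2\mathbb B(u)$ has a unique minimizer $U$. Its law has no
atoms, by the same two arguments as above. Since $\delta\ge cs^{-1/2}$, the mesh
of $\Lambda$ again tends to zero in the variable $u$. The argmin theorem gives
$\hat u\Rightarrow U$.

By \eqref{eq:RD}, $\cR(\hat\lambda/\tau)/(s\delta^2)\Rightarrow U^2$, which
completes the proof of Theorem~\ref{thm:rescaled}. If $c_1=\infty$, then
\eqref{eq:shift} gives $x(\tau\hat a)=-(1+o_P(1))\gamma/2$. Hence
$\cR(\hat\lambda)\asymp_Ps\gamma^2$, and this term dominates $\omega$. If
$c_1<\infty$, then $s\gamma^2=O(\omega)$ and
\begin{equation}\label{eq:limit2}
\cR(\hat\lambda)/(s\delta^2)\Rightarrow(U-c_1)^2 ,
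\end{equation}
which is almost surely positive. This completes the proof of
Theorem~\ref{thm:regret}.

In Theorem~\ref{thm:limits}(b), $\delta=(L/s)^{1/3}$ and $b=c_1=0$. By Brownian
scaling, $U$ has the law of $2^{2/3}U_C$, and \eqref{eq:limit2} gives the claim.

In Theorem~\ref{thm:limits}(c),
$\gamma\sim c^{-1}(4\pi)^{-1/5}(L/s)^{2/5}$. So $\gamma_0=0$, $b=\infty$ and
$U=(4\pi)^{-1/4}N$. With $\omega_*=(sL^4/(16\pi^2))^{1/5}$, we have
\[
\frac{s\delta^2}{\sqrt{4\pi}}=\frac L{\sqrt{4\pi\gamma}}\sim c^{1/2}\omega_*,
\qquad s\gamma^2\sim c^{-2}\omega_* .
\]
Substituting in \eqref{eq:limit2} completes the proof of
Theorem~\ref{thm:limits}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:efficiency}]
The ratio equals $1+(1+o_P(1))\cR(\hat\lambda)/(sL)$. We argue along
subsequences. If $K=o(L)$, Theorem~\ref{thm:regret}(a) gives
$\cR(\hat\lambda)/(sL)=1/(K-1)+o_P(1)$. If $L=O(K)$, then $s\gamma^2=o(sL)$ and
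\[
\frac cs\le\frac\omega{sL}\le\frac1s+(s^2L)^{-1/3}.
\]
By Theorem~\ref{thm:regret}(b), the ratio then tends to one if and only if
$s\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
If $K>n^{1/5}$, then $\tau a_0\le a_0+n^{-1/10}$. By Lemma~\ref{lem:small},
$n\,\cE(\lambda)\ge n^{0.24}$ for all $\lambda<\lambda_0$. By
Theorem~\ref{thm:regret}, both $n\inf_\lambda\cE(\lambda)$ and
$\cR(\hat\lambda)$ are $O_P(sL)=o_P(n^{1/5})$.
\end{proof}

\end{document}
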